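# Invertible equivariant motivic spectra and complex multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Picard group of the stable homotopy category of a finite group $G$ is finitely generated. We prove that its motivic analogue is not. Over an algebraically closed field $k$ of characteristic $0$, the group $\mathrm{Pic}(\mathrm{SH}^G(k))$ has infinite rank for every non-trivial finite group $G$. The new invertible objects are cut out of elliptic curves with complex multiplication, and the Chow weight structure tells them apart. When $G$ has prime order, their underlying spectra and their geometric fixed points are trivial.

**Contents.** Introduction. 1. Invertible objects. 2. Equivariant motivic spectra in nine points. 3. Invertible objects and elliptic curves. Bibliography.

## Introduction.

In [FLM], building on [tDP], Fausk, Lewis and May describe the Picard group of the stable homotopy category of a finite group $G$. It is finitely generated, and an invertible object is determined up to finite ambiguity by its geometric fixed points. On the motivic side, Hu [Hu] found invertible spectra that are not spheres, and Bachmann [Ba1] and Vishik [Vi] obtained large groups of invertible motives from affine quadrics. These examples depend on the arithmetic of the base field and become spheres, or Tate motives, over its algebraic closure. This leaves the question of whether $\mathrm{Pic}(\mathrm{SH}^G(k))$ is finitely generated when $k$ is algebraically closed of characteristic $0$, for instance $k=\mathbb C$.

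The first part contains four formal statements, which serve to construct invertible objects and to distinguish them. The second part lists the results on motivic spectra that we use. In the third part we attach an invertible object to an elliptic curve with complex multiplication on which a cyclic group acts by translation (Theorem 3.3). We deduce that the answer to the question is negative for every $G\neq1$ (Theorems 3.5 and 3.6). The case of the trivial group is not settled here (Remark 3.7).

The idea of testing an invertible motive modulo an anisotropic variety is due to Bachmann [Ba1]; see also [Vi]. Decomposing an elliptic curve at a prime that splits in its field of complex multiplication is classical. Huryn and Newman [HN] recently used such curves to decompose the torsion motives of some Enriques surfaces.

**Notations and conventions.**

The field $k$ is algebraically closed of characteristic $0$, and $\ell$ is a prime number. A *tensor category* is a presentable stable symmetric monoidal $\infty$-category whose tensor product commutes with colimits. A *tensor functor* is symmetric monoidal and preserves colimits. The unit is $\mathbb 1$, and $\mathrm{Pic}$ is the group of isomorphism classes of invertible objects.

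Let $\mathbb S_\ell$ be the $\ell$-completed sphere spectrum. For a tensor category $\mathcal C$, we write $\mathcal C_\ell$ for the category of $\mathbb S_\ell$-modules in $\mathcal C$, and $A_\ell=A\otimes\mathbb S_\ell$. This is an extension of scalars, not a completion. Since $\mathbb S_\ell$ is flat over the sphere, $\mathrm{Hom}(A_\ell,B_\ell)=\mathrm{Hom}(A,B)\otimes\mathbb Z_\ell$ for compact $A$. We drop the subscript from objects when the category is clear.

We write $X_+$ for $\Sigma^\infty X_+$ and $A\{n\}$ for $A(n)[2n]$.

## 1. Invertible objects.

In this part $\mathcal T$ is a tensor triangulated category in which every object is dualizable. For $N\in\mathcal T$, we denote by $\langle N\rangle$ the thick tensor ideal generated by $N$.

**Lemma 1.1.** *Suppose that $0$ and $1$ are the only idempotents of $\mathrm{End}(\mathbb 1)$. Let $L\neq0$ be an object such that the symmetry of $L\otimes L$ is $-1$. Then $L$ is invertible.*

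*Proof.* Duality in the second factor gives an isomorphism of groups $\mathrm{End}(L\otimes L)\cong\mathrm{End}(L\otimes L^\vee)$. It sends the identity to the identity and the symmetry to $\mathrm{coev}\circ\mathrm{ev}$. Hence $\mathrm{coev}\circ\mathrm{ev}=-1$, and $L\otimes L^\vee$ is a retract of $\mathbb 1$. It is non-zero, because $L$ is a retract of $L\otimes L^\vee\otimes L$. So it is $\mathbb 1$. ∎

**Lemma 1.2.** *Let $P$ be a retract of $N$, and let $U$ be the cone of a morphism $P\to\mathbb 1$. Let $Z$ be the cone of $\mathrm{ev}:U^\vee\otimes U\to\mathbb 1$. If $Z\otimes N=0$, then $U$ is invertible.*

*Proof.* The quotient functor $\mathcal T\to\mathcal T/\langle N\rangle$ is monoidal and sends $U$ to the unit. Thus $Z\in\langle N\rangle$. The objects killed by $Z\otimes-$ form a thick tensor ideal containing $N$, so $Z\otimes Z=0$. As $Z$ is a retract of $Z\otimes Z^\vee\otimes Z$, it is zero. ∎

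**Lemma 1.3.** *Let $\mathcal C$ be a tensor category.*

*(i) Let $W\in\mathcal C_\ell$ be invertible with $W[1/\ell]\cong\mathbb 1$. There is an invertible $\Theta\in\mathcal C$ with $\Theta_\ell\cong W$ and $\Theta[1/\ell]\cong\mathbb 1$.*

*(ii) Suppose that $\mathbb 1$ is compact and $\mathrm{End}(\mathbb 1)=\mathbb Z$. If $\Theta_\ell\cong\mathbb 1$ and $\Theta[1/\ell]\cong\mathbb 1$, then $\Theta\cong\mathbb 1$.*

*Proof.* Consider the tensor functor of the usual arithmetic square,
$$\mathcal C\longrightarrow\mathcal C_\ell\times_{\mathcal C_\ell[1/\ell]}\mathcal C[1/\ell].$$
Its right adjoint sends $(A,B,A[1/\ell]\cong B_\ell)$ to $A\times_{A[1/\ell]}B$. The unit and counit are isomorphisms after inverting $\ell$. They are also isomorphisms modulo $\ell$, since $\mathbb S/\ell=\mathbb S_\ell/\ell$. So the functor is an equivalence. An object of the fibre product is invertible when its components are, which gives (i).

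In (ii), $\Theta$ is obtained by gluing two units along an element of $\mathbb Q_\ell^\times$. Since $\mathbb Q_\ell^\times=\mathbb Z_\ell^\times\cdot\mathbb Z[1/\ell]^\times$, a change of the two trivializations makes this element $1$. ∎

We use the following result of Bondarko ([Bo2, Theorem 2.1.2]). Let $\mathcal H$ be the heart of a weight structure on $\mathcal T$. Every additive functor from $\mathcal H$ to abelian groups extends to a homological functor on $\mathcal T$ that vanishes on $\mathcal H[n]$ for all $n\neq0$.

**Proposition 1.4** (comp. [Ba1]). *Suppose that $\mathcal T$ has a bounded weight structure whose heart $\mathcal H$ contains $\mathbb 1$ and is stable under $\otimes$. Let $N\in\mathcal H$ be such that $\mathbb 1$ is not a retract of any $N\otimes A$ with $A\in\mathcal H$. Then, for $B\in\mathcal H$ and $n\neq0$, the objects $B[n]$ and $\mathbb 1$ are not isomorphic in $\mathcal T/\langle N\rangle$.*

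*Proof.* For $B\in\mathcal H$, let $F(B)$ be the quotient of $\mathrm{Hom}(\mathbb 1,B)$ by the subgroup of morphisms that factor through some $N\otimes A$ with $A\in\mathcal H$. Then $F(N\otimes A)=0$, and $F(\mathbb 1)\neq0$ by hypothesis. Extend $F$ to $\mathcal T$ as above.

The weight structure is bounded, so $\langle N\rangle$ is the thick subcategory generated by the objects $N\otimes A$ with $A\in\mathcal H$. Hence $F$ vanishes on $\langle N\rangle$ and factors through the quotient. Finally $F(B[n])=0\neq F(\mathbb 1)$. ∎

## 2. Equivariant motivic spectra in nine points.

Here $G$ is a finite group and $K$ is a finitely generated extension of $k$.

**1.** For a $G$-scheme $S$, the category $\mathrm{SH}^G(S)$ of equivariant motivic spectra is a tensor category, and pullbacks are tensor functors. For smooth $p$, the functor $p^*$ has a left adjoint $p_\sharp$ satisfying the projection formula. The unit of $\mathrm{SH}^G(k)$ is compact, and $X_+$ is dualizable for every smooth projective $G$-scheme $X$ ([Ho, §6]). In particular, dualizable objects are compact.

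**2.** If $G$ acts freely on a quasi-projective scheme $X$, then $\mathrm{SH}^G(X)\simeq\mathrm{SH}(X/G)$ ([GH]). A $G$-torsor $t:T\to\mathrm{Spec}\,K$ therefore gives a tensor functor
$$t^*:\mathrm{SH}^G(k)\to\mathrm{SH}(K),\qquad t^*X_+=\big((X\times T)/G\big)_+ .$$
For the trivial torsor over $k$ this is the forgetful functor $\mathrm{res}$. There is also a tensor functor $\mathrm{triv}:\mathrm{SH}(k)\to\mathrm{SH}^G(k)$, which gives a scheme the trivial action.

**3.** Geometric fixed points form a tensor functor $\Phi:\mathrm{SH}^G(k)\to\mathrm{SH}(k)$ with $\Phi(X_+)=(X^G)_+$. If $G$ has prime order, the kernel of $\Phi$ is the localizing tensor ideal generated by the $X_+$ with $X$ smooth, quasi-projective and free ([GH, §§3–4]).

**4.** If $S$ is of finite type over a field, an object of $\mathrm{SH}(S)$ whose pullback to every residue field of $S$ vanishes is zero ([BH, Proposition B.3]).

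**5.** Voevodsky's category $\mathrm{DM}(K)$, with integral coefficients, is the category of modules over the motivic cohomology spectrum ([RØ]). The tensor functor $M:\mathrm{SH}(K)\to\mathrm{DM}(K)$ commutes with extension of the base field. By points 1 and 4, if $Z\in\mathrm{DM}(K)$ vanishes over every residue field of a smooth $K$-scheme $X$, then $Z\otimes M(X)=0$.

**6.** The field $K$ has finite $2$-cohomological dimension, so Bachmann's theorems apply ([Ba2, Theorems 16 and 18]):

- Let $A\in\mathrm{SH}(K)$ be bounded below for the homotopy $t$-structure, with $A\{n\}$ effective for some $n$. If $M(A)=0$, then $A=0$.
- The functor $M$ is injective on Picard groups.

Since $-1$ is a square in $K$, the functor $M$ is also an equivalence with rational coefficients (Morel; see [CD, §16]).

**7.** Let $\mathcal T_K$ be the homotopy category of compact objects of $\mathrm{DM}(K)_\ell$. All its objects are dualizable. It has a bounded weight structure whose heart is the category of Chow motives with coefficients in $\mathbb Z_\ell$ ([Bo1, §§4.3, 6.5, 6.6]).

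**8.** Let $E$ be an elliptic curve over a field of characteristic $0$. Its origin gives a decomposition
$$M(E)=\mathbb 1\oplus V\oplus\mathbb 1\{1\},\qquad \mathrm{End}(V)=\mathrm{End}(E)$$
([Ma]). There are no non-zero morphisms from a summand to an earlier one, so endomorphisms of $M(E)$ are triangular. For $\beta\in\mathrm{End}(E)$, the map $x\mapsto\beta x+x_0$ has diagonal entries $(1,\beta,\deg\beta)$. The class of the diagonal restricts to a perfect pairing $V\otimes V\to\mathbb 1\{1\}$.

**9.** For $H\subset G$ there is a symmetric monoidal norm functor $N_H^G:\mathrm{SH}^H(k)\to\mathrm{SH}^G(k)$. Norms are compatible with base change ([Ba3]), which gives the double coset formula
$$\mathrm{res}^G_H\,N_H^GA\;\cong\bigotimes_{HgH}N^H_{H\cap gHg^{-1}}\ \mathrm{res}^{gHg^{-1}}_{H\cap gHg^{-1}}\ c_gA ,$$
where $c_g$ is conjugation by $g$. This point is used only in Theorem 3.6.

## 3. Invertible objects and elliptic curves.

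We write (rec. $i$) for point $i$ of the previous part. Up to and including Theorem 3.5, the group $G$ is cyclic of order $\ell$. A *torsor* means a $G$-torsor over a finitely generated extension of $k$.

**Lemma 3.1** (Nilpotence test). *Let $\varphi$ be an endomorphism of a dualizable object $B\in\mathrm{SH}^G(k)_\ell$. Suppose that $\Phi(\varphi)$ is nilpotent, and that $Mt^*(\varphi)$ is nilpotent for every torsor $t$. Then $\varphi$ is nilpotent.*

*Proof.* Let $A$ be the colimit of $B\xrightarrow{\varphi}B\xrightarrow{\varphi}\cdots$. Since $B$ is compact, it suffices to prove that $A=0$. By hypothesis $\Phi A=0$ and $Mt^*A=0$.

The object $t^*B$ is compact in $\mathrm{SH}(K)_\ell$. It therefore lies in the thick subcategory generated by the $X_+\{i\}\otimes\mathbb S_\ell$ with $X$ smooth. As $\mathbb S_\ell$ is connective, $t^*B$ is bounded below and becomes effective after a twist. The same bounds hold for the colimit $t^*A$. Hence $t^*A=0$ by (rec. 6).

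Let $p:X\to\mathrm{Spec}\,k$ be smooth, quasi-projective and free. View $p^*A$ as an object of $\mathrm{SH}(X/G)$. Its pullbacks to the residue fields of $X/G$ are of the form $t^*A$, so $p^*A=0$ by (rec. 4). Thus $\mathrm{Hom}(X_+\otimes A',A)=0$ for every $A'$. By (rec. 3), $A$ is right orthogonal to the kernel of $\Phi$. It also belongs to this kernel, so it is zero. ∎

Call an elliptic curve $E/k$ *admissible* if $\mathcal O=\mathrm{End}(E)$ is the ring of integers of an imaginary quadratic field in which $\ell$ splits, say $\ell\mathcal O=\lambda\bar\lambda$. Then
$$\mathcal O\otimes\mathbb Z_\ell=\mathcal O_\lambda\times\mathcal O_{\bar\lambda}=\mathbb Z_\ell\times\mathbb Z_\ell .$$
Accordingly $V=L_\lambda\oplus L_{\bar\lambda}$ in $\mathcal T_k$, and both summands are non-zero Chow motives.

**Lemma 3.2.** *The motive $L_\lambda$ is invertible, and $L_\lambda\otimes L_{\bar\lambda}\cong\mathbb 1\{1\}$.*

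*Proof.* Let $o\in\mathrm{CH}^1(E)$ be the class of the origin, and let $x_i$ denote the coordinates on a power of $E$. Put
$$p=(x_1+x_2)^*o-x_1^*o-x_2^*o\in\mathrm{CH}^1(E^2).$$
By the theorem of the cube, $(\phi,\psi)^*p$ is bi-additive in homomorphisms $\phi,\psi$ from an abelian variety to $E$.

We regard a class in $\mathrm{CH}^r(E^m)$ as a morphism $M(E)^{\otimes m}\to\mathbb 1\{r\}$. A class pulled back along a projection that forgets a factor vanishes on $V^{\otimes m}$.

The diagonal has class $x_1^*o+x_2^*o-p$, so $p$ is a perfect pairing on $V$ by (rec. 8). For $\beta\in\mathcal O$ we have $(\beta\times1)^*p=(1\times\bar\beta)^*p$. Conjugation exchanges the two factors of $\mathcal O\otimes\mathbb Z_\ell$. Hence $L_\lambda$ and $L_{\bar\lambda}$ are isotropic, and $p$ identifies $L_{\bar\lambda}$ with $L_\lambda^\vee\{1\}$.

On $E^4$ put $p_{ij}=(x_i,x_j)^*p$ and $\sigma=x_1+x_2+x_3+x_4$. The class $p$ is trivial on $0\times E$, so $\sigma^*o\cdot(\sigma,x_1)^*p=0$. By bi-additivity this reads
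$$\Big(\sum_ix_i^*o+\sum_{i<j}p_{ij}\Big)\cdot(p_{11}+p_{12}+p_{13}+p_{14})=0 .$$
Only the terms involving all four variables survive on $V^{\otimes4}$. There we obtain
$$p_{12}p_{34}+p_{13}p_{24}+p_{14}p_{23}=0 .$$

Restrict this relation to $L_\lambda\otimes L_\lambda\otimes L_{\bar\lambda}\otimes L_{\bar\lambda}$. The first term vanishes. The second is a perfect pairing between $L_\lambda^{\otimes2}$ and $L_{\bar\lambda}^{\otimes2}$. The third is the composite of the second with the symmetry of $L_\lambda^{\otimes2}$. So this symmetry is $-1$, and Lemma 1.1 applies. ∎

A *marking* of an admissible curve $E$ is a pair $(\lambda,\tau)$, where $\lambda$ is one of the two primes above $\ell$ and $\tau:G\to E[\lambda]$ is an isomorphism. Let $E^\tau$ be the curve $E$ with $G$ acting by translation through $\tau$. For a torsor $t:T\to\mathrm{Spec}\,K$, put
$$C_t=(E^\tau\times T)/G .$$
This is a principal homogeneous space under $E_K$, and $Mt^*(E^\tau_+)=M(C_t)$.

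Let $\chi\in\mathrm{End}(\mathbb 1)$ be the Euler characteristic of the dualizable object $G_+$. Since $G\times G$ is a disjoint union of $\ell$ copies of $G$, we have $\chi^2=\ell\chi$. Moreover $\Phi(\chi)=0$ and $Mt^*(\chi)=\ell$. The idempotent $e=\chi/\ell$ splits $\mathrm{SH}^G(k)_\ell[1/\ell]$ into a product of two tensor categories.

The key result is the following.

**Theorem 3.3.** *Let $(\lambda,\tau)$ be a marking of $E$. In $\mathrm{SH}^G(k)_\ell$ there is a distinguished triangle*
$$P\to\mathbb 1\to U\xrightarrow{+1}$$
*in which $P$ is a retract of $E^\tau_+$ and $U=U(E,\lambda,\tau)$ has the following properties.*

*(i) $\Phi U\cong\mathbb 1$.*

*(ii) If $C_t$ has a rational point, then $Mt^*U\cong L_\lambda[1]$.*

*(iii) $U$ is invertible.*

*(iv) After inverting $\ell$, we have $(1-e)U\cong(1-e)\mathbb 1$ and $eU\cong e\,\mathrm{triv}(\mathrm{res}\,U)$.*

*Proof.*

**STEP 1: Construction.** Fix $\alpha\in\mathcal O$, independently of $\tau$, with $\alpha\equiv1\pmod\lambda$ and $\alpha\equiv0\pmod{\bar\lambda}$. It fixes $E[\lambda]$ pointwise, so it is an equivariant endomorphism of $E^\tau$. Let $a,b\in\mathbb Z_\ell$ be its images in $\mathcal O_\lambda$ and $\mathcal O_{\bar\lambda}$. Then $a\equiv1$ and $b\equiv0$ modulo $\ell$, and $ab=\deg\alpha$. The polynomials
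$$f_1=(z-1)(z-a),\qquad f_0=(z-b)(z-ab)$$
generate the unit ideal of $\mathbb Z_\ell[z]$, because their resultant is a unit.

We claim that $(f_1f_0)(\alpha)$ is nilpotent on $E^\tau_+$. The action is free, so $\Phi(E^\tau_+)=0$. By Lemma 3.1 it is enough to prove nilpotence on each $M(C_t)$. The ring
$$\mathrm{End}(M(C_t))=\mathrm{Pic}(C_t\times C_t)\otimes\mathbb Z_\ell$$
injects into the corresponding ring over any finite extension of $K$. We may therefore assume that $C_t$ has a point.

Then $C_t\cong E_K$, and $\alpha$ acts by a map $x\mapsto\alpha x+x_0$. By (rec. 8), its action on
$$M(C_t)=\mathbb 1\oplus L_\lambda\oplus L_{\bar\lambda}\oplus\mathbb 1\{1\}\tag{1}$$
is triangular with diagonal $(1,a,b,ab)$. So $(f_1f_0)(\alpha)$ is strictly triangular, and the claim follows.

Choose $m\geq1$ with $(f_1f_0)(\alpha)^m=0$. Choose $q\in\mathbb Z_\ell[z]$ with $q\equiv1\pmod{f_1^m}$ and $q\equiv0\pmod{f_0^m}$. Then $\pi=q(\alpha)$ is an idempotent of $E^\tau_+$, and it does not depend on $m$ or $q$. Let $P$ be its image. Let $U$ be the cone of the restriction to $P$ of the structure map $s:E^\tau_+\to\mathbb 1$. Both objects are dualizable. Since $\Phi P=0$, property (i) holds.

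**STEP 2: Proof of (ii).** In the decomposition (1), the idempotent $\pi$ is triangular with diagonal $(1,1,0,0)$. Idempotents that are congruent modulo a nilpotent ideal are conjugate. Hence $Mt^*P\cong\mathbb 1\oplus L_\lambda$.

From $s\alpha=s$ and $q(1)=1$ we get $s\pi=s$. A rational point of $C_t$ therefore gives a section of $Mt^*P\to\mathbb 1$. As $\mathrm{Hom}(L_\lambda,\mathbb 1)=0$, this map is zero on $L_\lambda$ and a unit on $\mathbb 1$. Its cone is $L_\lambda[1]$.

**STEP 3: Proof of (iii).** Let $Z$ be the cone of $\mathrm{ev}:U^\vee\otimes U\to\mathbb 1$. By (i), $\Phi Z=0$.

Let $t$ be any torsor. Over each residue field of $C_t$, the curve $C_t$ has a point. There $Mt^*U$ is invertible, by (ii) and Lemma 3.2, so $Mt^*Z$ vanishes. By (rec. 5),
$$Mt^*Z\otimes M(C_t)=0 .$$
Lemma 1.2, applied in $\mathcal T_K$ with $N=M(C_t)$, gives $Mt^*Z=0$. Lemma 3.1, applied to the identity of $Z$, now gives $Z=0$.

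**STEP 4: Proof of (iv).** The endomorphism $\ell-\chi$ of $E^\tau_+$ is killed by $\Phi$ and by every $Mt^*$. It is nilpotent by Lemma 3.1. So $(1-e)P[1/\ell]=0$, which is the first assertion.

Multiplication by $\ell$ on the curve is an equivariant map $\mu:E^\tau_+\to\mathrm{triv}(E_+)$. Let $B$ be its cone. We check that $Mt^*\mu:M(C_t)\to M(E_K)$ is an isomorphism after inverting $\ell$. It is induced by a finite map $r$ of degree $\ell^2$, so $r_*r^*=\ell^2$. The equality $r^*r_*=\ell^2$, with $\ell$ inverted, can be tested over a finite extension where $C_t$ has a point. There $r_*$ is triangular with diagonal $(1,\ell,\ell^2)$, hence invertible, and the equality follows.

Thus $Mt^*(\chi)=\ell$ is nilpotent on the compact object $Mt^*B$. Also $\Phi(\chi)=0$. By Lemma 3.1, $\chi$ is nilpotent on $B$, so $e\mu$ is an isomorphism after inverting $\ell$.

Finally, $\mu$ commutes with $\alpha$ and with the structure maps. It therefore induces an isomorphism $eP\cong e\,\mathrm{triv}(\mathrm{res}\,P)$ over $e\mathbb 1$. Taking cones gives the second assertion. ∎

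The prime $\ell$ splits in infinitely many imaginary quadratic fields. We may therefore fix pairwise non-isogenous admissible curves $E_0,E_1,E_2,\dots$ over $k$. For each $i$, fix markings $(\lambda_i,\tau_i)$ and $(\bar\lambda_i,\tau_i')$ of $E_i$, one at each prime above $\ell$. Let $t_j$ be the generic fibre of $E_j^{\tau_j}\to E_j^{\tau_j}/G$, and let $K_j$ be its base field.

**Lemma 3.4.** *Fix $j$ and a finite set $\Sigma$ of marked curves $(E_i,\lambda,\tau)$. There is a symmetric monoidal functor $\omega$, defined on the dualizable objects of $\mathrm{SH}^G(k)_\ell$, and an invertible object $\Lambda$ of infinite order in its target, such that for $(E_i,\lambda,\tau)\in\Sigma$*
$$\omega\,U(E_i,\lambda,\tau)\cong\begin{cases}\Lambda&\text{if } i=j\text{ and }\lambda=\lambda_j,\\ \mathbb 1&\text{otherwise.}\end{cases}$$

*Proof.* Let $C$ be the twist of $E_i^\tau$ by $t_j$. A rational point of $C$ is an equivariant rational map $E_j^{\tau_j}\dashrightarrow E_i^\tau$. Such a map is a translate of a homomorphism $\phi$ with $\phi\circ\tau_j=\tau$. There are three cases.

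- If $i\neq j$, there is no such $\phi$, since the curves are not isogenous.
- If $i=j$ and $\lambda=\bar\lambda_j$, there is none either. Indeed, endomorphisms of $E_j$ preserve $E_j[\lambda_j]$, which meets $E_j[\bar\lambda_j]$ trivially.
- If $i=j$ and $\lambda=\lambda_j$, multiplication by a suitable integer works.

The curve $C$ always has a zero-cycle of degree $\ell$. If it had a closed point of degree prime to $\ell$, it would have a divisor of degree $1$, hence a rational point by Riemann–Roch. So in the first two cases every closed point of $C$ has degree divisible by $\ell$.

Let $D$ be the disjoint union of the curves $C$ arising from $\Sigma$ in these two cases, and put $N=M(D)$. For $X$ smooth and projective over $K_j$, a composite
$$\mathbb 1\to M(D\times X)\{r\}\to\mathbb 1$$
is the degree of a zero-cycle on $D\times X$ with coefficients in $\mathbb Z_\ell$. It is therefore divisible by $\ell$. Hence $N$ satisfies the hypothesis of Proposition 1.4 for the weight structure of (rec. 7).

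Let $\omega$ be $Mt_j^*$ followed by the quotient $\mathcal T_{K_j}\to\mathcal T_{K_j}/\langle N\rangle$, and let $\Lambda=L_{\lambda_j}[1]$. In the first two cases $\omega P=0$, so $\omega U\cong\mathbb 1$. In the third, $\omega U\cong\Lambda$ by Theorem 3.3(ii). For every $n\in\mathbb Z$, the object $\Lambda^{\otimes n}$ is a Chow motive shifted by $n$. By Proposition 1.4 it is not isomorphic to $\mathbb 1$ unless $n=0$. ∎

**Theorem 3.5.** *Let $G$ be cyclic of prime order $\ell$. There are invertible objects $\Theta_1,\Theta_2,\dots$ of $\mathrm{SH}^G(k)$ such that:*

*(i) their classes in $\mathrm{Pic}(\mathrm{SH}^G(k))$ are linearly independent over $\mathbb Z$;*

*(ii) $\mathrm{res}\,\Theta_i\cong\mathbb 1$, $\Phi\,\Theta_i\cong\mathbb 1$ and $\Theta_i[1/\ell]\cong\mathbb 1$ for all $i$.*

*Proof.* For $i\geq0$ put
$$W_i=U(E_i,\lambda_i,\tau_i)\otimes U(E_i,\bar\lambda_i,\tau'_i).$$
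By Theorem 3.3 and Lemma 3.2, the object $W_i$ is invertible, and
$$\Phi W_i\cong\mathbb 1,\qquad M(\mathrm{res}\,W_i)\cong\mathbb 1\{1\}[2].\tag{2}$$
The ring spectrum $\mathbb S_\ell[1/\ell]$ is rational. So (rec. 6) gives $\mathrm{res}\,W_i[1/\ell]\cong\mathbb 1\{1\}[2]$. By Theorem 3.3(iv),
$$W_i[1/\ell]\cong(1-e)\mathbb 1\oplus e\,\mathbb 1\{1\}[2],$$
which does not depend on $i$. Lemma 1.3(i) then provides, for $i\geq1$, an invertible $\Theta_i\in\mathrm{SH}^G(k)$ with
$$(\Theta_i)_\ell\cong W_i\otimes W_0^{-1},\qquad\Theta_i[1/\ell]\cong\mathbb 1 .$$

By (2) and Lemma 1.3(ii), the motives $M(\mathrm{res}\,\Theta_i)$ and $M(\Phi\,\Theta_i)$ are trivial in $\mathrm{Pic}(\mathrm{DM}(k))$. Since $M$ is injective on Picard groups (rec. 6), assertion (ii) follows.

Suppose that a finite product $\bigotimes_i\Theta_i^{\otimes n_i}$ is trivial, and fix an index $j\geq1$ occurring in it. Apply Lemma 3.4 to the marked curves involved. We have $\omega W_j\cong\Lambda$, and $\omega W_i\cong\mathbb 1$ for the other indices involved, including $i=0$. Hence $\Lambda^{\otimes n_j}\cong\mathbb 1$, and $n_j=0$. ∎

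We now pass to an arbitrary group.

**Theorem 3.6.** *Let $G$ be a non-trivial finite group. The kernel of*
$$\mathrm{res}:\mathrm{Pic}(\mathrm{SH}^G(k))\to\mathrm{Pic}(\mathrm{SH}(k))$$
*has infinite rank. In particular, $\mathrm{Pic}(\mathrm{SH}^G(k))$ is not finitely generated.*

*Proof.* Choose a subgroup $H\subset G$ of prime order $\ell$. Let $\Theta_i\in\mathrm{SH}^H(k)$ be the objects constructed in Theorem 3.5. The objects $N_H^G\Theta_i$ are invertible. By base change, their underlying spectra are tensor powers of $\mathrm{res}\,\Theta_i\cong\mathbb 1$. It remains to prove that they are linearly independent.

In the formula of (rec. 9), the group $H\cap gHg^{-1}$ is either trivial or equal to $H$. The factors of the first kind are trivial by Theorem 3.5(ii). There are $d=[\mathrm{Norm}_G(H):H]\geq1$ factors of the second kind. Thus
$$\mathrm{res}^G_H\,N_H^G\Theta_i\cong\gamma_1^*\Theta_i\otimes\dots\otimes\gamma_d^*\Theta_i$$
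for automorphisms $\gamma_1,\dots,\gamma_d$ of $H$ that do not depend on $i$. The construction in Step 1 of Theorem 3.3 shows that $\gamma^*U(E,\lambda,\tau)\cong U(E,\lambda,\tau\gamma)$.

Suppose that a finite product $\bigotimes_i(N_H^G\Theta_i)^{\otimes n_i}$ is trivial, and fix an index $j$ occurring in it. Restrict to $H$ and apply Lemma 3.4 to all the marked curves involved. The value of $\omega\,U(E_i,\lambda,\tau)$ does not depend on $\tau$. We obtain $\Lambda^{\otimes dn_j}\cong\mathbb 1$, so $n_j=0$. ∎

**Remark 3.7.** The representation spheres, both algebraic and topological, generate a finitely generated subgroup of $\mathrm{Pic}(\mathrm{SH}^G(k))$. By Theorem 3.6, the quotient by this subgroup has infinite rank when $G\neq1$.

The method gives nothing for $G=1$. The motives $L_\lambda$ require $\ell$-adic coefficients. The products $L_\lambda\otimes L_{\bar\lambda}$, which descend to integral coefficients, are Tate motives. It is the twists $C_t$ without rational points that distinguish the objects $W_i$. We do not decide whether $\mathrm{Pic}(\mathrm{SH}(\mathbb C))$ is generated by the motivic spheres.

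## Bibliography

[Ba1] T. Bachmann, *On the invertibility of motives of affine quadrics*, Doc. Math. 22 (2017).

[Ba2] T. Bachmann, *On the conservativity of the functor assigning to a motivic spectrum its motive*, Duke Math. J. 167 (2018).

[Ba3] T. Bachmann, *Motivic spectral Mackey functors*, arXiv:2205.13926.

[BH] T. Bachmann, M. Hoyois, *Norms in motivic homotopy theory*, Astérisque 425 (2021).

[Bo1] M. V. Bondarko, *Weight structures vs. t-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)*, J. K-Theory 6 (2010).

[Bo2] M. V. Bondarko, *On weight complexes, pure functors, and detecting weights*, J. Algebra 574 (2021).

[CD] D.-C. Cisinski, F. Déglise, *Triangulated categories of mixed motives*, Springer, 2019.

[FLM] H. Fausk, L. G. Lewis, J. P. May, *The Picard group of equivariant stable homotopy theory*, Adv. Math. 163 (2001).

[GH] D. Gepner, J. Heller, *The tom Dieck splitting theorem in equivariant motivic homotopy theory*, J. Inst. Math. Jussieu 22 (2023).

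[HN] J. Huryn, W. C. Newman, *On the torsion in the Chow motive of an Enriques surface*, arXiv:2609.04360.

[Ho] M. Hoyois, *The six operations in equivariant motivic homotopy theory*, Adv. Math. 305 (2017).

[Hu] P. Hu, *On the Picard group of the stable $\mathbb A^1$-homotopy category*, Topology 44 (2005).

[Ma] Yu. I. Manin, *Correspondences, motifs and monoidal transformations*, Mat. Sb. 77 (1968).

[RØ] O. Röndigs, P. A. Østvær, *Modules over motivic cohomology*, Adv. Math. 219 (2008).

[tDP] T. tom Dieck, T. Petrie, *Homotopy representations of finite groups*, Publ. Math. IHÉS 56 (1982).

[Vi] A. Vishik, *Affine quadrics and the Picard group of the motivic category*, Compos. Math. 155 (2019).
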